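\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\prob}{\mathbf{P}}
\newcommand{\erw}{\mathbf{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title{A short proof of the almost sure Weyl law for quantized tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
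\keywords{Non-self-adjoint operators; random perturbations; coherent states}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Vogel's Weyl law for Toeplitz
quantizations of the torus perturbed by a small random matrix with independent
entries, in its full range of parameters. The log-determinant is estimated by
Jensen's inequality in a frame of coherent states, and the resolvent by comparing
several nearby values of the spectral parameter. The proof uses no
pseudo-differential functional calculus, Grushin problem, zero-counting theorem
or Littlewood--Offord theory.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A smooth function $p$ on the torus $\T^{2d}=\R^{2d}/\Z^{2d}$ is quantized by a
sequence of $N^d\times N^d$ matrices $p_N$. For instance, when $d=1$ and
$p=\cos 2\pi x+i\cos 2\pi\xi$, one obtains the Scottish flag matrix, which has
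the numbers $\cos(2\pi m/N)$ on its diagonal and $i/2$ on the two cyclically
adjacent diagonals. Such matrices are usually far from normal, and their
eigenvalues need not follow the distribution of the values of $p$.

A small random perturbation $\delta Q$ changes this. For Gaussian $Q$,
Christiansen and Zworski \cite{CZ} proved a Weyl law for the expected number of
eigenvalues of $p_N+\delta Q$ in a domain. They conjectured that the empirical
measure of the eigenvalues converges almost surely to the image of Lebesgue
measure under $p$. Vogel \cite{Vo} proved the conjecture by establishing a
quantitative Weyl law that holds with high probability, for Gaussian and for
general independent entries. His proof has four parts:
\begin{itemize}
\item[(a)] a symbolic and functional calculus on dilated tori, valid down to the
critical scale, which describes the singular values of $p_N-z$;
\item[(b)] a Grushin problem, which transfers this information to
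$p_N+\delta Q-z$;
\item[(c)] a lower bound for the least singular value, which for general entries
is a theorem of Tao and Vu \cite{TV} based on inverse Littlewood--Offord theory,
together with Lata{\l}a's bound \cite{La} on $\|Q\|$;
\item[(d)] Sj\"ostrand's theorem \cite{Sj} on the zeros of holomorphic functions
of exponential growth.
\end{itemize}

We replace these by two observations. First, the squared overlaps between the
singular vectors of $p_N+\delta Q-z$ and a family of coherent states form a
doubly stochastic kernel. This kernel matches the singular values with the values
of $|p-z|$, so Jensen's inequality, used once in each direction, does the work of
(a) and (b).

Second, if eigenvalues are counted with test functions instead of (d), it is
enough to bound the resolvent by $\exp(\mO(\log^2N))$ outside a set of $z$ of
small area. This is much easier than (c). A resolvent that is large at a typical
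point is large at $k$ nearby points. These points give $k$ linearly independent
approximate eigenvectors, hence $k$ constraints on a single row of $Q$, and the
probability of meeting them all is exponentially small in $k$.

\section{Main result}\label{sec:main}

Put $n=N^d$ and identify $\C^n$ with $\ell^2((\Z/N\Z)^d)$. For
$\gamma=(k,l)\in\Z^d\times\Z^d$ let
\[
 \chi_\gamma(x,\xi)=\e^{2\pi i(k\cdot x+l\cdot\xi)},\qquad
 (W_\gamma u)(m)=\e^{i\pi k\cdot(2m+l)/N}\,u(m+l).
\]
The quantization of $f=\sum_\gamma\widehat f(\gamma)\chi_\gamma\in
C^\infty(\T^{2d})$ is
\begin{equation}\label{quant}
 f_N=\sum_{\gamma\in\Z^{2d}}\widehat f(\gamma)\,W_\gamma .
\end{equation}
This is the matrix used in \cite{CZ,Vo}, namely the Weyl quantization with
$h=1/(2\pi N)$ acting on distributions that are periodic in position and in
frequency.

We consider symbols $p=p_0+N^{-1}p'$, where $p_0\in C^\infty(\T^{2d})$ is fixed
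and $p'$ stays bounded in $C^\infty(\T^{2d})$ as $N$ varies. This includes all
symbols $p\sim p_0+hp_1+\cdots$. Let $\mu=(p_0)_*(d\rho)$ be the image of Lebesgue
measure. We fix a bounded open set $U\subset\C$ and $\kappa\in\,]0,1]$, and assume
that
\begin{equation}\label{vol}
 V_z(t):=\operatorname{Vol}\{\rho\in\T^{2d};\ |p_0(\rho)-z|^2\le t\}
 =\mO(t^\kappa)\quad\text{uniformly for }z\in U,\ t\ge0 .
\end{equation}
Since $V_z\le1$, this is only a condition for small $t$.

For a bounded open set $\Omega\subset\C$ write $S_r=\partial\Omega+D(0,r)$. Fix a
constant $C_*$, and call the pair $(\Omega,r)$ \emph{admissible} if
\begin{equation}\label{adm}
 S_r\subset U,\qquad |S_r|\le C_*r ,
\end{equation}
where $|\cdot|$ denotes area. In \cite{Vo}, $\partial\Omega$ is uniformly
Lipschitz and $U$ is a neighbourhood of it. Then $\partial\Omega$ is covered by
$\mO(1/r)$ discs of radius $r$, so $(\Omega,r)$ is admissible for all small $r$.
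We say that a matrix $X$ satisfies the \emph{Weyl law with precision
$\varepsilon$} if, for all admissible pairs,
\begin{equation}\label{weyl}
 \bigg|\#(\spec(X)\cap\Omega)-N^d\int_{p_0^{-1}(\Omega)}d\rho\,\bigg|
 \le N^d\bigg(\int_{p_0^{-1}(S_r)}d\rho+\mO\Big(\frac{\varepsilon}{r}\Big)\bigg).
\end{equation}

We begin with Gaussian perturbations.

\begin{thm}\label{thm1}
Assume \eqref{vol}, and let $Q$ be an $n\times n$ matrix with independent
$\mathcal N_\C(0,1)$ entries. There is a constant $C>0$ such that, whenever
\[
 \frac CN\le\alpha\le\frac1C,\qquad
 0<\delta\le\frac1C N^{-d/2}\alpha^{1/2},\qquad
 \varepsilon\ge C\Big(\alpha^\kappa\log\frac1\delta
 +\delta N^{d/2}\alpha^{-1/2}\Big),
\]
the matrix $p_N+\delta Q$ satisfies \eqref{weyl} with probability at least
$1-\e^{-\varepsilon\alpha^{-\kappa}}-\e^{-N^d}$.
\end{thm}

For general entries we have the following.

\begin{thm}\label{thm2}
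Assume \eqref{vol}, and let the entries of $Q$ be independent copies of a complex
random variable $q$ with $\erw q=0$ and $\erw|q|^2=1$. Fix $c\in\,]0,1]$,
$\delta_0>0$ and $\tau\in[0,1[$, and put
\[
 \delta=cN^{-d/2-\delta_0},\qquad
 \varepsilon=N^{-\min(\delta_0,1)\tau\kappa}\log N+N^{-\tau\delta_0/2}.
\]
Then $p_N+\delta Q$ satisfies \eqref{weyl} with probability at least
$1-\mO(N^{-(1-\tau)\delta_0})$.
\end{thm}

Theorems \ref{thm1} and \ref{thm2} contain Theorems 3 and 8 of \cite{Vo}, and
hence the special cases derived from them there. In those statements the
remainder has an additional term $\mO(N^dr^\kappa)$ and the failure probability
has an additional factor $\mO(1/r)$. Moreover, the Gaussian failure probability
and the lower bound on $\varepsilon$ are larger than in Theorem \ref{thm1}, and
$q$ is assumed to have a finite fourth moment.

The conjecture of Christiansen and Zworski is contained in the next statement.
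In \cite[Corollary 9]{Vo} the convergence is shown to hold almost surely for
$\delta_0>1$, and in probability for $\delta_0\le1$.

\begin{cor}\label{cor}
Let $Q$ and $\delta$ be as in Theorem \ref{thm2}, with $\erw|q|^4<\infty$, and
assume that \eqref{vol} holds uniformly for $z\in\C$. Then, for every
$\delta_0>0$ and any joint law of the matrices $Q$ for different $N$,
\[
 N^{-d}\sum_{\lambda\in\spec(p_N+\delta Q)}\delta_\lambda\rightharpoonup\mu
 \quad\text{almost surely.}
\]
\end{cor}

\subsection{Related results}
The scheme (a), (b), (d) goes back to Hager and Sj\"ostrand \cite{HS}. Vogel and
Zeitouni \cite{VZ} formulated the Grushin step for arbitrary matrices, with (c) as
a hypothesis. Oltman \cite{Ol} treated K\"ahler manifolds and No\"el \cite{No}
treated rough symbols. Both avoid (d) by using logarithmic potentials and obtain
weak convergence, but both keep versions of (a)--(c). Bertoni \cite{Bt}, building
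on the calculus of \cite{Vo}, proved an estimate of the form \eqref{weyl} for
random potentials, which we do not consider.

Several of our tools are classical, although we prove them all. The double use of
Jensen's inequality is the argument of Berezin \cite{Be} and Lieb \cite{Li}; see
\cite{CM} for a recent application to Szeg\H{o}-type theorems. Coherent states on
the torus appear for instance in \cite{BD}. Pairing the log-determinant with the
Laplacian of a test function, and expressing the resolvent through distances
between rows, are standard in work on the circular law \cite{BC}. Lemma
\ref{lem:gauss} is a crude form of the estimate of Sankar, Spielman and Teng
\cite{SST}. The expected area of the pseudospectrum is a central quantity in
\cite{BKMS,SSZ}. The last step of Lemma \ref{lem:points} is a quantitative form of
Odlyzko's argument \cite{Od}. We do not know an earlier source for the use of
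several spectral parameters in Lemmas \ref{lem:points} and \ref{lem:area}.

\subsection{Outline of this paper}
Section \ref{sec:coh} constructs the coherent states, and Section \ref{sec:det}
uses them to prove a deterministic estimate on the log-determinant. The error
term there involves the area of a pseudospectrum, which is bounded in Section
\ref{sec:rand}. The theorems are deduced in Section \ref{sec:count} and the
corollary in Section \ref{sec:weak}.

\subsection{Notation}
Eigenvalues are counted with algebraic multiplicity. We write $\|\cdot\|$ for the
Euclidean and operator norms and $\|\cdot\|_{\HS}$ for the Hilbert--Schmidt norm.
Implied constants may depend on $d$, $p$, $U$, $C_*$ and the data in \eqref{vol}.
In the setting of Theorem \ref{thm2} they may also depend on the law of $q$ and on
the fixed numbers $c,\delta_0,\tau$. They never depend on $N$, $\alpha$, $z$, $r$
or $\Omega$.

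\section{Coherent states}\label{sec:coh}

The following lemma is all that we need to know about the quantization.

\begin{lem}\label{lem:coh}
There are unit vectors $g_\rho\in\C^n$, piecewise constant in $\rho\in\T^{2d}$,
such that
\begin{equation}\label{frame}
 n\int_{\T^{2d}}g_\rho g_\rho^*\,d\rho=\Id ,
\end{equation}
and a constant $C_0\ge1$ with the following property. Let $z\in U$ and
$a=|p_0-z|^2$. For a unit vector $u$ let $w_u(\rho)=n|\langle
u,g_\rho\rangle|^2$, which is a probability density by \eqref{frame}. Then
\begin{equation}\label{symb}
 \Big|\,\|(p_N-z)g_\rho\|^2-a(\rho)\Big|\le\frac{C_0}N,\qquad
 \Big|\,\|(p_N-z)u\|^2-\int a\,w_u\,d\rho\,\Big|\le\frac{C_0}N .
\end{equation}
\end{lem}

\begin{proof}
1. The $W_\gamma$ are unitary, and a direct computation gives
\begin{equation}\label{heis}
 W_\gamma^*=W_{-\gamma},\qquad
 W_\gamma W_{\gamma'}=\e^{i\pi(k'\cdot l-k\cdot l')/N}\,W_{\gamma+\gamma'} .
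\end{equation}
The phase is $1+\mO(|\gamma||\gamma'|/N)$, and the Fourier coefficients of $p_0$
and $p'$ decay rapidly. Multiplying out the series \eqref{quant}, we get, in
operator norm,
\begin{equation}\label{prod}
 p_N=\mO(1),\qquad (p_N-z)^*(p_N-z)=a_N+\mO(N^{-1}).
\end{equation}

2. On $\Z/N\Z$ consider the tent function $g_1(m)=\max(\sqrt N-|m|,0)$, where
$|m|$ is the distance to $0$. Let $g\in\C^n$ be the unit vector proportional to
$g_1(m_1)\cdots g_1(m_d)$. We have $\|g_1\|^2\ge N^{3/2}/8$ and
$\|g_1(\cdot+1)-g_1\|^2=\mO(N^{1/2})$, while $|\e^{2\pi im/N}-1|\le2\pi N^{-1/2}$
on the support of $g_1$. Hence $\|W_\gamma g-g\|=\mO(N^{-1/2})$ when $\pm\gamma$
is a coordinate vector. A general $W_\gamma$ is a product of $\mO(|\gamma|)$ such
operators times the phase $\e^{i\pi k\cdot l/N}$. Using
$|\e^{is}-1|\le\sqrt{2|s|}$ for this phase, we find
$\|W_\gamma g-g\|=\mO(|\gamma|N^{-1/2})$.

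The reflection $m\mapsto-m$ fixes $g$ and conjugates $W_\gamma$ to $W_\gamma^*$.
So $c_\gamma:=\langle W_\gamma g,g\rangle$ is real, and therefore
\begin{equation}\label{cg}
 c_\gamma=1-\tfrac12\|W_\gamma g-g\|^2=1+\mO(|\gamma|^2/N).
\end{equation}

3. For $\rho=(x,\xi)$ in the grid
$\Lambda=\{0,\frac1N,\dots,\frac{N-1}N\}^{2d}$ put $T_\rho=W_{(N\xi,-Nx)}$ and
$g_\rho=T_\rho g$. By \eqref{heis}, $T_\rho^*W_\gamma T_\rho=\chi_\gamma(\rho)
W_\gamma$. For any matrix $M$ we have
\[
 (T_\rho MT_\rho^*)_{m,m'}=\e^{2\pi i\xi\cdot(m-m')}M_{m-Nx,\,m'-Nx}.
\]
Summing over $\xi$ and then over $x$ gives
$\frac1n\sum_{\rho\in\Lambda}T_\rho MT_\rho^*=(\tr M)\,\Id$. Take
$M=W_\gamma^*gg^*$, for which $\tr M=c_\gamma$ and
$T_\rho MT_\rho^*=\chi_\gamma(\rho)W_\gamma^*g_\rho g_\rho^*$. We obtain the two
identities
\begin{equation}\label{ident}
 \langle W_\gamma g_\rho,g_\rho\rangle=c_\gamma\chi_\gamma(\rho),\qquad
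 \frac1n\sum_{\rho\in\Lambda}\chi_\gamma(\rho)\,g_\rho g_\rho^*=c_\gamma W_\gamma .
\end{equation}
Multiplying by $\widehat a(\gamma)$, summing over $\gamma$ and using \eqref{cg}
yields
\[
 \langle a_Ng_\rho,g_\rho\rangle=a(\rho)+\mO(N^{-1}),\qquad
 \frac1n\sum_{\rho\in\Lambda}a(\rho)\,g_\rho g_\rho^*=a_N+\mO(N^{-1}).
\]
Finally, extend $\rho\mapsto g_\rho$ to be constant on each cube
$\rho+[0,\frac1N[^{2d}$, $\rho\in\Lambda$. These cubes have volume $n^{-2}$, so
\eqref{frame} is the case $\gamma=0$ of \eqref{ident}. As $a$ varies by
$\mO(N^{-1})$ on each cube, \eqref{symb} follows from the last display and
\eqref{prod}.
\end{proof}

\section{Log-determinant estimates}\label{sec:det}

Let $X$ be an $n\times n$ matrix and $\mu_X=\frac1n\sum_{\lambda\in\spec
X}\delta_\lambda$. The logarithmic potentials of $\mu_X$ and $\mu$ are
\[
 \phi_X(z)=\frac1n\log|\det(X-z)|,\qquad
 \phi(z)=\int_{\T^{2d}}\log|p_0(\rho)-z|\,d\rho ,
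\]
and $\Delta(\phi_X-\phi)=2\pi(\mu_X-\mu)$ in the sense of distributions. We will
compare them outside the pseudospectrum
\[
 B_L=\{z\in U;\ \|(X-z)^{-1}\|>L\},
\]
where the norm is understood to be infinite if $z\in\spec X$.

\begin{prop}\label{prop:det}
Let $C_0/N\le\alpha\le1/6$ and $L\ge1/\alpha$. Let $X=p_N+E$, put
$\theta=(n\alpha)^{-1/2}\|E\|_{\HS}$, and assume that
\begin{equation}\label{small}
 \|E\|^2\le\alpha\qquad\text{or}\qquad\theta^2\le\alpha^\kappa .
\end{equation}
Then, for every measurable $S\subset U$,
\[
 \int_S|\phi_X-\phi|=\mO(\alpha^\kappa\log L+\theta)\,|S|+\mO(|B_L|^{1/2}).
\]
\end{prop}

\begin{proof}
Fix $z\in U$ and write $a=|p_0-z|^2$. By \eqref{vol},
\begin{equation}\label{layer}
 \int\log\Big(1+\frac{3\alpha}a\Big)d\rho
 =\int_0^\infty\frac{3\alpha\,V_z(s)}{s(s+3\alpha)}\,ds
 =\mO\Big(\alpha^\kappa\log\frac1\alpha\Big),
\end{equation}
as one sees by splitting the integral at $s=\alpha$ and $s=1$. In particular
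$\phi(z)$ is finite. Let $u_1,\dots,u_n$ be an orthonormal basis of eigenvectors
of $(X-z)^*(X-z)$, let $s_j=\|(X-z)u_j\|$ be the singular values, and put
$w_j=w_{u_j}$. Then
\begin{equation}\label{stoch}
 \int w_j\,d\rho=1,\qquad \frac1n\sum_jw_j(\rho)=1,\qquad
 \frac1n\sum_js_j^2\,w_j(\rho)=\|(X-z)g_\rho\|^2 .
\end{equation}
Both $\frac1n\sum_j\|Eu_j\|^2$ and $\int\|Eg_\rho\|^2d\rho$ equal
$\frac1n\|E\|_{\HS}^2=\alpha\theta^2$.

\smallskip
1. Put $\Phi(t)=\frac1n\sum_j\log(t+s_j^2)$. We claim that for
$t\in\{\alpha,2\alpha\}$,
\begin{equation}\label{reg}
 \Phi(t)=2\phi(z)+\mO\Big(\alpha^\kappa\log\frac1\alpha+\theta\Big).
\end{equation}
The function $s\mapsto\log(t+s^2)$ is $\alpha^{-1/2}$-Lipschitz. Using this, then
\eqref{symb} with $t\ge C_0/N$, and then Jensen's inequality, we get
\[
 \log(t+s_j^2)+\alpha^{-1/2}\|Eu_j\|
 \ge\log\big(t+\|(p_N-z)u_j\|^2\big)
 \ge\log\int a\,w_j\,d\rho
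 \ge\int w_j\log a\,d\rho .
\]
Averaging over $j$, with the Cauchy--Schwarz inequality for the term containing
$E$, gives $\Phi(t)\ge2\phi(z)-\theta$. In the other direction, Jensen's
inequality, the Lipschitz bound and \eqref{symb} give
\[
 \frac1n\sum_jw_j(\rho)\log(t+s_j^2)
 \le\log\big(t+\|(X-z)g_\rho\|^2\big)
 \le\log\big(3\alpha+a(\rho)\big)+\alpha^{-1/2}\|Eg_\rho\| .
\]
Integrating over $\rho$ and using \eqref{layer} proves \eqref{reg}.

\smallskip
2. Next we show that
\begin{equation}\label{count}
 \#\{j;\ s_j^2<\alpha\}=\mO(n\alpha^\kappa).
\end{equation}
By \eqref{small}, at most $n\alpha^\kappa$ indices satisfy $\|Eu_j\|^2>\alpha$.
For any other index with $s_j^2<\alpha$ we have $\|(p_N-z)u_j\|^2\le4\alpha$, so
$\int a\,w_j\,d\rho\le5\alpha$ by \eqref{symb}. Markov's inequality then gives
$\int_{\{a\le10\alpha\}}w_j\,d\rho\ge\frac12$. Since $\sum_jw_j=n$, there are at
most $2nV_z(10\alpha)$ such indices.

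\smallskip
3. Since $2\phi_X(z)\le\Phi(\alpha)$, the estimate \eqref{reg} gives
\begin{equation}\label{upper}
 \phi_X\le\phi+\mO(\alpha^\kappa\log L+\theta)\quad\text{on all of }U .
\end{equation}
If $z\notin B_L$, then $s_j\ge1/L$ for all $j$, and
\[
 \log s_j^2\ge3\log(\alpha+s_j^2)-2\log(2\alpha+s_j^2)
 -2(\log L)\,\one_{\{s_j^2<\alpha\}} .
\]
Indeed, for $s_j^2\ge\alpha$ this is the inequality $y(y+2)^2\ge(y+1)^3$ with
$y=s_j^2/\alpha\ge1$, and for $s_j^2<\alpha$ the first two terms on the right have
a negative sum. Averaging over $j$ and using \eqref{reg} and \eqref{count}, we
obtain
\begin{equation}\label{lower}
 \phi_X\ge\phi-\mO(\alpha^\kappa\log L+\theta)\quad\text{on }U\setminus B_L .
\end{equation}
On $B_L$ we use the crude bound
$\phi(z)-\phi_X(z)\le\mO(1)+\frac1n\sum_{\lambda\in\spec X}|z-\lambda|^{-1}$.
Among sets of a given area, the integral of $|z-\lambda|^{-1}$ is largest for a
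disc centred at $\lambda$, so its integral over $B_L$ is at most
$2(\pi|B_L|)^{1/2}$. Hence $\int_{B_L}(\phi-\phi_X)_+=\mO(|B_L|^{1/2})$. Together
with \eqref{upper} and \eqref{lower}, this proves the proposition.
\end{proof}

\section{Perturbation by a random matrix}\label{sec:rand}

It remains to show that $B_L$ has small area. In this section $X=A+\delta Q$,
where $A$ is an arbitrary deterministic $n\times n$ matrix and $0<\delta\le1$. We
write $R(z)=(X-z)^{-1}$, and $e_1,\dots,e_n$ for the standard basis.

If $X-z$ is invertible, its rows other than the $i$th have a one-dimensional
common kernel, spanned by $R(z)e_i$. A unit vector $v$ in this kernel can be
chosen from those rows alone. Then $(X-z)v$ is a multiple of $e_i$, and
\begin{equation}\label{row}
 \|R(z)e_i\|^{-1}=\|(X-z)v\|
 =\Big|\delta\sum_mQ_{im}v_m+\big((A-z)v\big)_i\Big| .
\end{equation}

\subsection{The Gaussian case}

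\begin{lem}\label{lem:gauss}
If $Q$ has independent $\mathcal N_\C(0,1)$ entries, then
\[
 \erw|B_L|\le|U|\,n^2(\delta L)^{-2},\qquad
 \prob(\|Q\|>8\sqrt n)\le\e^{-n}.
\]
\end{lem}

\begin{proof}
For fixed $z$ the matrix $X-z$ is almost surely invertible. Given the other rows,
the right hand side of \eqref{row} is the modulus of a complex Gaussian variable
with density at most $1/(\pi\delta^2)$. Thus
$\prob(\|R(z)e_i\|>L/\sqrt n)\le n(\delta L)^{-2}$. If $\|R(z)\|>L$, some column
of $R(z)$ has norm greater than $L/\sqrt n$. Summing over $i$ and integrating over
$z$ gives the first bound.

The second bound is the usual net argument. The unit sphere of $\C^n$ has a
$\frac14$-net with at most $9^{2n}$ points, and $\|Q\|\le2\max|\langle
Qu,v\rangle|$, with $u,v$ in the net. Each $\langle Qu,v\rangle$ has law
$\mathcal N_\C(0,1)$, so the probability is at most $9^{4n}\e^{-16n}\le\e^{-n}$.
\end{proof}

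\subsection{The universal case}
Now let the entries of $Q$ be independent copies of a random variable $q$ that is
not almost surely constant. There are two disjoint closed discs of positive
probability, and a small disc cannot meet both. So we can fix $b\in\,]0,1[$ with
\begin{equation}\label{anti}
 \prob(|q-w|\le b)\le1-b\quad\text{for all }w\in\C .
\end{equation}

\begin{lem}\label{lem:points}
Let $1\le k\le n$ and $0<\eta\le1$, and let $z_1,\dots,z_k$ satisfy $|z_j|\le n$
and $|z_j-z_l|\ge\eta$ for $j\ne l$. Put
\[
 H=(2n/\eta)^k,\qquad L_0=\frac{4n^2H}{b\delta}.
\]
Then, for each $i$, the event
\[
 \mathcal E_i=\big\{\|X\|\le n,\ \text{ and }\ z_j\notin\spec X,\
 \|R(z_j)e_i\|\ge L_0\ \text{ for all }j\big\}
\]
has probability at most $(1-b)^k$.
\end{lem}

\begin{proof}
Condition on all rows but the $i$th. If no value of the $i$th row puts $X$ in
$\mathcal E_i$, there is nothing to prove. Otherwise fix one such value, and call
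the resulting matrix $X^0=A+\delta Q^0$. By \eqref{row} there are unit vectors
$v_1,\dots,v_k$, depending only on the fixed rows, such that
\begin{equation}\label{quasi}
 \|(X-z_j)v_j\|\le1/L_0\quad\text{for all $j$ and all $X\in\mathcal E_i$},
\end{equation}
and in particular for $X=X^0$. Let $Y$ be the $n\times k$ matrix with columns
$v_j$.

\smallskip
1. Approximate eigenvectors for distinct eigenvalues are linearly independent.
More precisely, we claim that
\begin{equation}\label{indep}
 \max_j|\beta_j|\le2H\,\|Y\beta\|\quad\text{for all }\beta\in\C^k .
\end{equation}
We may assume that the maximum is $|\beta_j|=1$. Let
$F(\zeta)=\prod_{l\ne j}(\zeta-z_l)$. All the factors $X^0-z_l$ and $z_m-z_l$ have
norm at most $2n$. Replacing the former by the latter one at a time and using
\eqref{quasi}, we get
\[
 \|F(X^0)v_m-F(z_m)v_m\|\le k(2n)^k/L_0\quad\text{for every }m .
\]
Since $F(z_m)=0$ for $m\ne j$ and $|F(z_j)|\ge\eta^k$, it follows that
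\[
 (2n)^k\|Y\beta\|\ge\|F(X^0)Y\beta\|\ge\eta^k-k^2(2n)^k/L_0\ge\eta^k/2 ,
\]
which is \eqref{indep}.

\smallskip
2. Choose a set $J$ of $k$ rows of $Y$ for which the submatrix $Y_J$ has the
largest determinant in modulus. By \eqref{indep} it is invertible, and by Cramer's
rule the entries of $YY_J^{-1}$ have modulus at most $1$. Thus for each $m\in J$
the corresponding column $y=Y\beta$ of $YY_J^{-1}$ satisfies
\[
 y_m=1,\qquad y_{m'}=0\ \text{ for }m'\in J\setminus\{m\},\qquad \|y\|\le\sqrt n .
\]
By \eqref{indep}, $\sum_j|\beta_j|\le2n^2H$. If $X\in\mathcal E_i$, then
\eqref{quasi} gives $\|(X-X^0)v_j\|\le2/L_0$, so
$\|(X-X^0)y\|\le4n^2H/L_0=b\delta$. As $X-X^0$ vanishes outside row $i$, this
reads
\[
 \Big|Q_{im}-Q^0_{im}+\sum_{m'\notin J}(Q_{im'}-Q^0_{im'})\,y_{m'}\Big|\le b .
\]
Now condition also on the entries $Q_{im'}$ with $m'\notin J$. On $\mathcal E_i$,
each of the $k$ independent variables $Q_{im}$, $m\in J$, must lie in a prescribed
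disc of radius $b$. By \eqref{anti} this has probability at most $(1-b)^k$.
\end{proof}

\begin{lem}\label{lem:area}
For every $K\ge1$ there is a constant $C$, depending only on $K$, $b$ and $U$,
such that for $n\ge C$ and $L=\delta^{-1}\exp(C\log^2n)$,
\[
 \erw\big[\,|B_L|\,\one_{\{\|X\|\le n\}}\big]\le Cn^{-K}.
\]
\end{lem}

\begin{proof}
Let $\eta=n^{-K-4}$, and let $k=\mO(\log n)$ be the least integer with
$n(1-b)^k\le n^{-K}$. For $z\in U$ put $z_j=z+j\eta$, $1\le j\le k$. For large $n$
these points satisfy the hypotheses of Lemma \ref{lem:points}; denote the
corresponding events by $\mathcal E_i(z)$. For large $C$ we have $L\ge2nL_0$.

Each entry of $R(z)$ is a cofactor of $X-z$ divided by $\det(X-z)$. Let $Z$ be the
set of zeros of this determinant and of those cofactors that do not vanish
identically. It has at most $n^3$ points, so
\[
 Z'=\{z;\ \dist(z,Z)<4n^2\eta\}\quad\text{has area at most }
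 16\pi n^7\eta^2=\mO(n^{-K}).
\]
Suppose that $z\in B_L\setminus Z'$. Some entry of $R(z)$, say in column $i$, has
modulus at least $L/n\ge2L_0$. Its numerator and denominator together have at most
$2n$ linear factors. Since $|z_j-z|\le n\eta$, passing from $z$ to $z_j$
multiplies the modulus of each factor by a number in
$[1-\frac1{4n},1+\frac1{4n}]$. Hence $z_j\notin\spec X$, and at $z_j$ the entry has
modulus at least $(1-\frac1{4n})^{2n}\cdot2L_0\ge L_0$. If also $\|X\|\le n$, then
$\mathcal E_i(z)$ occurs. Consequently the expectation in the lemma is at most
\[
 \erw|Z'|+\int_U\sum_{i=1}^n\prob(\mathcal E_i(z))
 \le\mO(n^{-K})+|U|\,n(1-b)^k=\mO(n^{-K}).\qedhere
\]
\end{proof}

\section{Counting eigenvalues}\label{sec:count}

\subsection{From potentials to eigenvalues}

\begin{lem}\label{lem:count}
Under the hypotheses of Proposition \ref{prop:det}, suppose that
$|B_L|\le N^{-4}$. Then $X$ satisfies \eqref{weyl} with precision
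$\varepsilon_0=\alpha^\kappa\log L+\theta$.
\end{lem}

\begin{proof}
Let $(\Omega,r)$ be admissible. If $r<\varepsilon_0$ the estimate is trivial,
since its left hand side is at most $N^d$. Otherwise
$r\ge\varepsilon_0\ge\alpha\ge1/N$, so $|B_L|^{1/2}\le\varepsilon_0r$. Then
Proposition \ref{prop:det} and \eqref{adm} give
$\int_{S_r}|\phi_X-\phi|=\mO(\varepsilon_0r)$.

Fix a smooth probability density with compact support in $D(0,1)$, and rescale it
to $D(0,r/2)$. Let $\psi_+$ and $\psi_-$ be its convolutions with the indicator
functions of $\Omega\cup S_{r/2}$ and $\Omega\setminus S_{r/2}$. Then
$0\le\psi_-\le\one_\Omega\le\psi_+\le1$ and $\Delta\psi_\pm=\mO(r^{-2})$. Outside
$S_r$ we have $\psi_\pm=\one_\Omega$ and $\Delta\psi_\pm=0$. Hence
\[
 \int\psi_\pm\,d(\mu_X-\mu)=\frac1{2\pi}\int_{S_r}(\phi_X-\phi)\,\Delta\psi_\pm
 =\mO(\varepsilon_0/r).
\]
Now $\mu_X(\Omega)$ lies between the two numbers $\int\psi_\pm\,d\mu_X$, and each
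$\int\psi_\pm\,d\mu$ differs from $\mu(\Omega)$ by at most $\mu(S_r)$. Multiplying
by $N^d$ gives \eqref{weyl}.
\end{proof}

We apply this with $A=p_N$ and $E=\delta Q$.

\subsection{The Gaussian case}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $L=\exp(\varepsilon\alpha^{-\kappa})\ge\delta^{-C}$. Since
$\delta^2\le\alpha/n$, each of $N$, $n$ and $1/\alpha$ is at most $\delta^{-2}$;
also $\delta\le1/C$. For large $C$ we therefore have $L\ge1/\alpha$ and, by Lemma
\ref{lem:gauss} and Markov's inequality,
\[
 \prob(|B_L|>N^{-4})\le|U|\,N^4n^2\delta^{-2}L^{-2}
 \le|U|\,\delta^{-14}L^{-2}\le L^{-1}.
\]
So with probability at least $1-L^{-1}-\e^{-n}$ we have both $|B_L|\le N^{-4}$ and
$\|Q\|\le8\sqrt n$. On this event, provided $C\ge8$,
\[
 \theta\le\alpha^{-1/2}\|E\|\le8\delta N^{d/2}\alpha^{-1/2}\le\min(1,\varepsilon).
\]
Thus the first alternative in \eqref{small} holds, and Lemma \ref{lem:count}
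applies with $\varepsilon_0\le2\varepsilon$.
\end{proof}

\subsection{The universal case}

\begin{proof}[Proof of Theorem \ref{thm2}]
We may assume that $N$ is large. Put $\sigma=(1+\tau)/2\in\,]\tau,1[$ and
$\alpha=N^{-\sigma\min(\delta_0,1)}$, so that $C_0/N\le\alpha\le1/6$. Since
$\erw\|Q\|_{\HS}^2=n^2$, the event
\[
 \mathcal G=\big\{\|Q\|_{\HS}^2\le n^2N^{(1-\tau)\delta_0}\big\}
\]
has probability at least $1-N^{-(1-\tau)\delta_0}$. On $\mathcal G$,
\[
 \theta^2\le\alpha^{-1}N^{-(1+\tau)\delta_0}\le N^{-\sigma\delta_0}
 \le\alpha\le\alpha^\kappa .
\]
Thus the second alternative in \eqref{small} holds, and
$\|X\|\le\|p_N\|+\sqrt n\le n$ by \eqref{prod}. Take $L$ from Lemma
\ref{lem:area} with $K=\delta_0+6$. Then $L\ge1/\alpha$ and
$\log L=\mO(\log^2N)$, and Markov's inequality gives
\begin{equation}\label{bad}
 \prob\big(\mathcal G\text{ and }|B_L|>N^{-4}\big)=\mO(N^{-\delta_0-2}).
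\end{equation}
On the rest of $\mathcal G$, Lemma \ref{lem:count} applies with
\begin{equation}\label{prec}
 \varepsilon_0=\mO\big(N^{-\min(\delta_0,1)\sigma\kappa}\log^2N
 +N^{-\sigma\delta_0/2}\big).
\end{equation}
This is $\mO(\varepsilon)$ because $\sigma>\tau$.
\end{proof}

\section{Weak convergence of the empirical measure}\label{sec:weak}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $U$ be a disc, and follow the preceding proof with $\tau=0$. For large $N$,
Chebyshev's inequality gives
\[
 \prob(\mathcal G^c)\le\prob\big(\|Q\|_{\HS}^2>2n^2\big)\le n^{-2}\,\erw|q|^4 .
\]
This bound and \eqref{bad} are summable in $N$. By the Borel--Cantelli lemma,
almost surely $\mathcal G$ occurs and $|B_L|\le N^{-4}$ for all large $N$.
Proposition \ref{prop:det} with $S=U$ and \eqref{prec} then show that
$\phi_X\to\phi$ in $L^1(U)$.

Exhausting $\C$ by countably many discs and applying $\Delta$, we conclude that
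almost surely $\mu_X\to\mu$ in the sense of distributions. Since $\mu_X$ and $\mu$
are probability measures, this implies weak convergence.
\end{proof}

\end{document}
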